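# A (3/4 − ε)-approximation for Maximum Outerplanar Subgraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed ε > 0 we give a deterministic polynomial-time (3/4 − ε)-approximation algorithm for Maximum Outerplanar Subgraph. The best previous ratio was 7/10. The algorithm does local search on 4-cycles and re-optimizes all triangles by matroid parity at every step. Like the earlier algorithms it outputs a cactus, and 3/4 is the best possible constant for such algorithms.

## 1. Introduction

Maximum Outerplanar Subgraph is the NP-hard problem of finding, in a simple graph $G$, an outerplanar subgraph with the largest number of edges. Write $\mathrm{opt}$ for this number and $n$ for the number of vertices.

**Previous results.** A spanning tree gives ratio 1/2. Călinescu, Fernandes, Finkler and Karloff [2] obtained 2/3 by computing a maximum triangular cactus with graphic matroid parity. Călinescu, Kaul and Kudarzi [3] obtained 7/10 by then adding 4-cycles greedily, and showed that this is tight for their algorithm. To my knowledge 7/10 is the best ratio previously proved. The later improvement of Călinescu and Uniyal [4] concerns planar subgraphs.

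**New results.**

**Theorem 1.** For every integer $k\ge1$, Maximum Outerplanar Subgraph has a deterministic algorithm with running time $n^{O(25^k)}$ and approximation ratio at least
$$\frac34-\frac1{12(k+1)}.$$

Already $k=1$ gives $17/24>7/10$. The algorithms of [2, 3] and ours all output a *cactus*, a graph whose blocks are edges or cycles. It was suggested in [3] that arbitrary outerplanar blocks on at most four vertices might help. The following simple bound shows that Theorem 1 is optimal, up to ε, for both classes.

**Proposition 2.** No algorithm has ratio greater than 3/4 if every block of its output is a cycle or has at most four vertices.

**Idea of the proof.** Suppose an optimal solution has $t$ triangular and $s$ quadrilateral inner faces. Ratio 3/4 follows from a cactus with $t/2+s/4$ cycles.

We use the fact that half of *any* prescribed set of faces can be placed in a cactus (Lemma 4). We apply it first to all $t+s$ short faces. We then apply it again, keeping only a set of quadrilaterals that have little conflict with our solution. The two comparisons give the required bound, up to an error term that counts value-preserving exchanges (Lemma 7). These exchanges can be carried out in the analysis while retaining local optimality with a smaller radius (Lemma 8), which makes the error small.

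**Credit.** Combining local search on large sets with exact optimization of small ones is the semi-local optimization of Duh and Fürer [5]. The induction on the search radius is modelled on Lee, Sviridenko and Vondrák [8]. We use Lovász's rank formula for matroid parity [9], with bordered skew-symmetric matrices in the spirit of Geelen and Iwata [7]. Lemma 4 extends lemmas on triangular faces from [2, 3].

## 2. The algorithm

We treat components separately, so assume that $G=(V,E)$ is connected. A *quad* is a 4-cycle of $G$, not necessarily induced. Let $\mathcal Q$ be the set of all quads.

For a family $\mathcal C$ of cycles, let $\langle\mathcal C\rangle\subseteq\mathbb Q^V$ be the span of the vectors $e_u-e_v$ over all edges $uv$ of these cycles. Call $\mathcal C$ *independent* if
$$\dim\langle\mathcal C\rangle=\sum_{C\in\mathcal C}(|C|-1).$$
Equivalently, deleting one edge from each cycle leaves edge-disjoint paths whose union is a forest. Independent cycles are edge-disjoint.

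Given an independent family, extend this forest to a spanning tree of $G$ and restore the deleted edges. The fundamental cycles are the members of $\mathcal C$. Since they are edge-disjoint, there are no other cycles. The result is therefore a cactus, hence outerplanar, and it has $n-1+|\mathcal C|$ edges.

For any $X\subseteq\mathcal Q$, independent or not, let $\nu(X)$ be the largest size of a family $\mathcal T$ of triangles such that
$$\dim\langle X\cup\mathcal T\rangle=\dim\langle X\rangle+2|\mathcal T|.$$
Contract the edges of the quads in $X$ and represent each triangle by copies of two of its edges. Finding $\mathcal T$ is then a graphic matroid parity problem, solvable in deterministic polynomial time [6]. Define
$$\operatorname{val}(X)=\nu(X)+\dim\langle X\rangle-2|X|,\qquad \nu_0=\nu(\emptyset)=\operatorname{val}(\emptyset).$$

**Lemma 3.** Let $X\subseteq\mathcal Q$.

(a) $\operatorname{val}(X)\le\nu_0+|X|$.

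(b) An independent family of triangles and quads whose set of quads is $X$ has at most $\operatorname{val}(X)$ members.

(c) An independent family with at least $\operatorname{val}(X)$ members can be found in polynomial time.

*Proof.* Part (a) follows from $\nu(X)\le\nu_0$ and $\dim\langle X\rangle\le3|X|$.

If $X$ is independent, then $\operatorname{val}(X)=\nu(X)+|X|$. This gives (b), and also (c) for independent $X$.

If $X$ is dependent, some quad can be deleted while lowering $\dim\langle X\rangle$ by at most 2. The deletion does not decrease $\nu$, so it does not decrease val. Repeat until $X$ is independent. ∎

Say that $Y\subseteq\mathcal Q$ *improves* $X$ if either

- $\operatorname{val}(Y)\ge\operatorname{val}(X)+1$ and $|Y|\le|X|+2$, or
- $\operatorname{val}(Y)\ge\operatorname{val}(X)$ and $|Y|<|X|$.

Call $X$ *$\ell$-optimal* if no $Y$ with $|X\triangle Y|\le\ell$ improves $X$.

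**Algorithm.** Put $L=3\cdot25^{k-1}$.

1. Start with $X=\emptyset$.
2. While some $Y$ with $|X\triangle Y|\le L$ improves $X$, replace $X$ by $Y$.
3. Use Lemma 3(c) to output a spanning cactus with at least $n-1+\operatorname{val}(X)$ edges.

Each step increases the integer $3\operatorname{val}(X)-|X|$, which starts nonnegative. By Lemma 3(c), $\operatorname{val}(X)\le(n-1)/2$. So there are $O(n)$ steps, and the running time is $n^{O(L)}$.

No step decreases $2\operatorname{val}(X)-|X|$. Hence the final set satisfies
$$|X|\le2\bigl(\operatorname{val}(X)-\nu_0\bigr).\tag{1}$$

## 3. Half of any set of faces

We identify an inner face of an outerplane graph with its boundary cycle.

**Lemma 4.** Every set $\mathcal F$ of inner faces of an outerplane graph has an independent subset of size at least $|\mathcal F|/2$.

*Proof.* Independent families in different blocks have an independent union. So consider one 2-connected block, drawn as a polygon with chords, and root it at an outer edge.

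Each face has one *parent* edge, on the side of the root. Its other edges are its *child* edges; there are at least two, and they form a path. The faces *below* an edge are the face with that parent edge, if there is one, and all its descendants. The parts of the graph below different child edges of a face meet only at common endpoints of these edges.

Process the faces from the bottom up. Call an edge *linked* if its endpoints are connected in the union of the chosen faces below it. Choose a face exactly when it is in $\mathcal F$ and none of its child edges is linked. The vertices of such a face lie in distinct components of the union of its chosen descendants. By induction, the chosen faces below any edge are independent.

Let $\sigma(e)$ be twice the number of chosen faces below $e$, minus the number of faces of $\mathcal F$ below $e$. We claim that $\sigma(e)\ge0$, and that $\sigma(e)\ge1$ if $e$ is linked.

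This is clear if no face is below $e$. Otherwise let $e$ be the parent edge of a face $\varphi$ with $j$ linked child edges. By induction, the values of $\sigma$ on the child edges sum to at least $j$. If $\varphi$ is not chosen, then $e$ is linked only if all the child edges are linked.

- If $j=0$ and $\varphi\in\mathcal F$, then $\varphi$ is chosen and $\sigma(e)\ge1$.
- If $j=0$ and $\varphi\notin\mathcal F$, then $e$ is not linked and $\sigma(e)\ge0$.
- If $j=1$, then $e$ is not linked and $\sigma(e)\ge j-1=0$.
- If $j\ge2$, then $\sigma(e)\ge j-1\ge1$.

The claim for the root edge proves the lemma. ∎

Fix a maximum outerplanar subgraph $H$ of $G$ and an outerplane embedding of it. We may take $H$ to be spanning and connected. Let $t$ and $s$ be its numbers of inner faces of lengths 3 and 4.

Apply Lemma 4 to all triangular faces together with any set $P$ of quadrilateral faces of $H$. By Lemma 3(b),
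$$\max_{T\subseteq P}\operatorname{val}(T)\ge\frac{t+|P|}{2}.\tag{2}$$
Taking $P=\emptyset$ gives $\nu_0\ge t/2$. Taking all quadrilateral faces, we fix for the rest of the paper a set $O$ of quadrilateral faces of $H$ with
$$\operatorname{val}(O)\ge\frac{t+s}{2}.\tag{3}$$

## 4. Exchanges as ranks

The linear algebra in this section is used only in the analysis.

Let $\omega$ be an alternating bilinear form on a finite-dimensional space. For a subspace $M$, let $\operatorname{rk}M$ be the rank of $\omega$ restricted to $M$. Call $M$ *isotropic* if this rank is 0. Call a set of vectors *nondegenerate* if its Gram matrix is nonsingular. We use four standard facts.

**(R1)** Suppose $W$ is isotropic, $W\cap M=0$, and the pairing between $W$ and $M$ has rank $r$. Then
$$\operatorname{rk}(W\oplus M)=2r+\operatorname{rk}(M\cap W^\perp).$$
In particular $2r\le\operatorname{rk}(W\oplus M)\le r+\dim M$. To see this, choose $r$ vectors on each side that are paired by the identity matrix, and eliminate their rows and columns.

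**(R2)** Passing to a subspace of codimension $d$ lowers the rank by at most $2d$.

**(R3)** Let $\Gamma$ be a nondegenerate subset of a basis of $M$, and suppose $\operatorname{rk}M\ge|\Gamma|+2d$. Then $\Gamma$ extends to a nondegenerate set by adding $2d$ vectors of that basis. Indeed, one can repeatedly add the two vectors indexing a nonzero entry of the Schur complement.

**(R4)** Let $P$ be a nonsingular skew-symmetric matrix. Deleting rows and columns $i\ne j$ leaves a matrix of determinant $\det P\cdot\bigl((P^{-1})_{ij}\bigr)^2$. This is Jacobi's complementary minor identity.

We also use the following theorem.

**Lovász's rank formula [9].** Let $(\alpha_i,\beta_i)$ be finitely many pairs of vectors in $\mathbb Q^d$, and let the $\xi_i$ be independent indeterminates. The rank of $\sum_i\xi_i(\alpha_i\beta_i^{\mathsf T}-\beta_i\alpha_i^{\mathsf T})$ is twice the largest number of pairs whose vectors are jointly linearly independent.

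For a given $X\subseteq\mathcal Q$ and any $J\subseteq\mathcal Q$, write
$$\Delta(J)=\operatorname{val}(X\triangle J)-\operatorname{val}(X),\qquad c(J)=|J\cap X|+2|J\setminus X|.$$

**Lemma 5.** For every $X\subseteq\mathcal Q$ there is a vector space $F\oplus\bigoplus_{C\in\mathcal Q}D_C$ with an alternating form $\omega$ such that $F$ is isotropic, each $D_C$ has dimension 3, and
$$\Delta(J)=\tfrac12\operatorname{rk}(F\oplus D_J)-c(J)\qquad\text{for all }J\subseteq\mathcal Q.\tag{4}$$
Here $D_J=\bigoplus_{C\in J}D_C$.

*Proof.* For each triangle $\tau$ of $G$, take a basis $\alpha_\tau,\beta_\tau$ of $\langle\tau\rangle$ and an indeterminate $\xi_\tau$. Let $\mathbb K=\mathbb Q(\xi)$. On $U=\mathbb K^V$, let $\omega$ have matrix $\sum_\tau\xi_\tau(\alpha_\tau\beta_\tau^{\mathsf T}-\beta_\tau\alpha_\tau^{\mathsf T})$.

For each quad $C$, adjoin a separate copy $W_C$ of $\langle C\rangle\otimes\mathbb K$. Make the direct sum of these copies isotropic, and put $\omega(u,w)=u^{\mathsf T}w$ for $u\in U$ and $w\in W_C$.

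For $Y\subseteq\mathcal Q$, the pairing between $W_Y=\bigoplus_{C\in Y}W_C$ and $U$ has rank $\dim\langle Y\rangle$. The space $U\cap W_Y^\perp$ is the annihilator of $\langle Y\rangle$. In a rational basis of this annihilator, the matrix of $\omega$ is Lovász's matrix for the images of the triangles in $\mathbb Q^V/\langle Y\rangle$. It therefore has rank $2\nu(Y)$. By (R1),
$$\operatorname{rk}(U\oplus W_Y)=2\dim\langle Y\rangle+2\nu(Y)=2\operatorname{val}(Y)+4|Y|.\tag{5}$$

For $C\notin X$, put $D_C=W_C$. For $C\in X$, adjoin a new isotropic 3-dimensional space $D_C$ that pairs perfectly with $W_C$ and is orthogonal to every other summand. Let $M=U\oplus W_X$. Applying (R1) to the isotropic space $D_{J\cap X}$ gives
$$\operatorname{rk}(M\oplus D_J)=6|J\cap X|+\operatorname{rk}(U\oplus W_{X\triangle J}).$$
Since $|X\triangle J|-|X|=|J\setminus X|-|J\cap X|$, equation (5) yields
$$\operatorname{rk}(M\oplus D_J)-\operatorname{rk}M=2\Delta(J)+2c(J).$$

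Finally, write $M=M_0\oplus F$ with $F=M\cap M^\perp$. Then $F$ is isotropic and $\omega$ is nondegenerate on $M_0$. Replace every $D_C$ by its projection to $M_0^\perp$ along $M_0$. The space $M\oplus D_J$ is unchanged, and is now the orthogonal sum of $M_0$ and $F\oplus D_J$. As $\operatorname{rk}M_0=\operatorname{rk}M$, this proves (4). ∎

## 5. The structure of a local optimum

Let $X$ be 3-optimal, and take the space given by Lemma 5. For $S\subseteq\mathcal Q\setminus X$, let $r(S)$ be the rank of the pairing between $F$ and $D_S$. This is the dimension of the image of $D_S$ in the dual of $F$, so $r$ is monotone and submodular. Call $S$ *loose* if $r(S)=2|S|$.

**Lemma 6.**

(a) $D_a\perp F$ for every $a\in X$.

(b) $r(\{b\})\le2$ for every quad $b\notin X$.

(c) Let $S$ be loose. After an adjustment that changes none of the spaces $F\oplus D_J$, there are bases $x_b,y_b,z_b$ of $D_b$ for $b\in S$, and bases $w_a,p_a,q_a$ of $D_a$ for $a\in X$, with these properties:

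- $F$ contains vectors $x_b^*,y_b^*$ $(b\in S)$ whose pairing matrix with the vectors $x_b,y_b$ $(b\in S)$ is the identity.
- Every $z_b$ is orthogonal to $F$, to $D_S$, and to all $p_a$ and $q_a$.

*Proof.* (a) Otherwise $\operatorname{rk}(F\oplus D_a)\ge2$, so $\Delta(\{a\})\ge0$. Then deleting $a$ improves $X$.

(b) Otherwise $\operatorname{rk}(F\oplus D_b)=6$, so $\Delta(\{b\})=1$. Then adding $b$ improves $X$.

(c) By (b) and looseness, the images of the spaces $D_b$, $b\in S$, in the dual of $F$ are 2-dimensional and form a direct sum. Let $z_b$ span $D_b\cap F^\perp$, and complete it to a basis by $x_b,y_b$. The vectors $x_b,y_b$ $(b\in S)$ define independent functionals on $F$, so the vectors $x_b^*,y_b^*$ exist.

Add a vector of $F$ to each $z_b$ to make it orthogonal to all $x_{b'},y_{b'}$ with $b'\in S$, and redefine $D_b$ accordingly. This changes neither the spaces $F\oplus D_J$ nor the pairing with $F$.

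Suppose $\omega(z_b,z_{b'})\ne0$. By (R1), $\operatorname{rk}(F\oplus D_b\oplus D_{b'})=8+2$, so $\Delta(\{b,b'\})=1$. Then adding $b$ and $b'$ improves $X$. Hence the $z_b$ are mutually orthogonal.

Suppose that some $D_a$, $a\in X$, pairs with the span of the $z_b$ with rank at least 2. Then it pairs with rank 2 with two of them, say $z_b$ and $z_{b'}$. The isotropic space $F\oplus\operatorname{span}(z_b,z_{b'})$ pairs with $\operatorname{span}(x_b,y_b,x_{b'},y_{b'})\oplus D_a$ with rank $4+2$. Thus $\Delta(\{a,b,b'\})\ge6-5=1$, and replacing $a$ by $b,b'$ improves $X$.

So this rank is at most 1 for every $a\in X$, and we can choose $p_a,q_a$ orthogonal to all $z_b$. ∎

For a loose set $S$ with these bases, define the $X\times S$ matrix
$$\Lambda_{ab}=\omega(w_a,z_b).$$

The next lemma is the main inequality.

**Lemma 7.** Let $X$ be 3-optimal, and let $S$ be an inclusion-maximal loose subset of $O\setminus X$. Put $m=\operatorname{rank}\Lambda[X\setminus O,\,S]$. Then
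$$2t+s\le2\nu_0+2\operatorname{val}(X)+|X|+2m.$$

*Proof.* Write $A=X\setminus O$, $I=X\cap O$ and $B=O\setminus X$. We bound $|S|$ from both sides.

*Lower bound.* By Lemma 6(b) and maximality, $r(S\cup\{b\})\le r(S)+1$ for each $b\in B\setminus S$. Submodularity gives
$$r(B)\le2|S|+|B\setminus S|=|B|+|S|.$$
By Lemma 6(a), the pairing between $F$ and $D_{A\cup B}$ has rank $r(B)$. Since $X\triangle(A\cup B)=O$, equation (4) and (R1) give
$$2\operatorname{val}(O)-2\operatorname{val}(X)\le r(B)+3|A|+3|B|-2|A|-4|B|\le|A|+|S|.$$
With (3), this yields
$$t+s\le2\operatorname{val}(X)+|A|+|S|.\tag{6}$$

*Upper bound.* Let $T\subseteq I\cup S$, and put $J=X\triangle T=(X\setminus T)\cup(T\cap S)$.

Remove the basis vectors $x_b,y_b$ with $b\in T\cap S$ from $F\oplus D_J$. By (R2), this lowers the rank by at most $4|T\cap S|$. The remaining vectors $z_b$ span an isotropic space. Its pairing with $F\oplus D_{X\setminus T}$ has rank
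$$\rho=\operatorname{rank}\Lambda[X\setminus T,\,T\cap S]\le m+|I\setminus T|,$$
where the inequality holds because $X\setminus T=A\cup(I\setminus T)$. By (R1),
$$\operatorname{rk}(F\oplus D_J)\le4|T\cap S|+2\rho+\operatorname{rk}(F\oplus D_{X\setminus T}).$$

By (4), this says $\Delta(J)\le\Delta(X\setminus T)+\rho$, that is, $\operatorname{val}(T)\le\operatorname{val}(T\cap I)+\rho$. Lemma 3(a) now gives
$$\operatorname{val}(T)\le\nu_0+|T\cap I|+m+|I\setminus T|=\nu_0+|I|+m.$$

This holds for every subset $T$ of $I\cup S$, which is a set of quadrilateral faces of $H$. By (2), $t+|I|+|S|\le2(\nu_0+|I|+m)$. Thus
$$t+|S|\le2\nu_0+|I|+2m.\tag{7}$$

Add (6) and (7), and use $|A|+|I|=|X|$. ∎

## 6. Value-preserving exchanges

A nonsingular submatrix of $\Lambda$ describes an exchange of quads. We show that this exchange, however large, preserves the value and costs only a constant factor in the radius of optimality.

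**Lemma 8.** Let $\ell\ge1$, let $X$ be $25\ell$-optimal, and let $S$ be loose. Suppose $A_1\subseteq X$ and $S_1\subseteq S$ are such that $\Lambda[A_1,S_1]$ is square and nonsingular. Then $X'=(X\setminus A_1)\cup S_1$ is $\ell$-optimal, and
$$|X'|=|X|,\qquad\operatorname{val}(X')=\operatorname{val}(X).$$

*Proof.* For any nonsingular $h\times h$ submatrix $\Lambda[A',S']$, define
$$\Gamma(A',S')=\{x_b^*,y_b^*,z_b:b\in S'\}\ \cup\ \{x_b,y_b:b\in S'\}\ \cup\ \{w_a:a\in A'\}.$$
By Lemma 6, the first $3h$ vectors span an isotropic space. Their pairing with the other $3h$ vectors is block diagonal, with an identity block and the block $-\Lambda[A',S']^{\mathsf T}$. So $\Gamma(A',S')$ is a nondegenerate set of size $6h$.

Since $c(A'\cup S')=3h$, equation (4) gives $\Delta(A'\cup S')\ge0$. In particular $\operatorname{val}(X')\ge\operatorname{val}(X)$. Clearly $|X'|=|X|$. It remains to prove the following.

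**Claim.** No set $Y$ with $|Y\triangle X'|\le\ell$ improves $X$.

Indeed, the case $Y=X'$ gives $\operatorname{val}(X')=\operatorname{val}(X)$. Improving $X'$ then means the same as improving $X$, so $X'$ is $\ell$-optimal.

Suppose that such a $Y$ improves $X$, and put $J=X\triangle Y$. We will shrink $J$ to an improving exchange of size at most $25\ell$. Let $\gamma=1$ if $\operatorname{val}(Y)>\operatorname{val}(X)$, and $\gamma=0$ otherwise. In the first case $|Y|\le|X|+2$, and in the second case $|Y|<|X|$. So any set of size $|Y|$ and value at least $\operatorname{val}(X)+\gamma$ improves $X$.

*Step 1: split $J$.* Suppose $J$ omits $i$ members of $A_1\cup S_1$ and contains $j$ other quads, so that $i+j\le\ell$. The matrix $\Lambda[A_1\cap J,S_1\cap J]$ has rank $h\ge|A_1|-i$. Choose a nonsingular $h\times h$ submatrix $\Lambda[A',S']$ of it, and put $R=J\setminus(A'\cup S')$. Then
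$$|R|=2|A_1|-i+j-2h\le\ell.$$

Let $d=\gamma+c(R)\le2\ell+1$. By (4), $\operatorname{rk}(F\oplus D_J)\ge6h+2d$.

Take a basis of $F\oplus D_J$ that consists of a basis of $F$ containing the $x_b^*,y_b^*$, the bases of Lemma 6 for the quads in $A'\cup S'$, and any basis of $D_R$. By (R3), there is a set $N$ of $2d$ further basis vectors such that $\Gamma(A',S')\cup N$ is nondegenerate.

Each vector of $N$ lies in $F$, lies in $D_R$, or is some $p_a$ or $q_a$ with $a\in A'$. Call $a\in A'$ *protected* if $p_a\in N$ or $q_a\in N$. Let
$$N^+=N\cup\{w_a:a\text{ is protected}\},\qquad\text{so that }|N^+|\le4d.$$

*Step 2: delete pairs.* Starting from $\Gamma(A',S')\cup N$, we repeatedly delete one vector $z_b$ with $b\in S'$ and one vector $w_a$ with $a\in A'$ unprotected, keeping the set nondegenerate. Let $A''\subseteq A'$ and $S''\subseteq S'$ index the vectors $w_a$ and $z_b$ that remain. Thus $|A''|=|S''|$.

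We show that a deletion is possible whenever $|S''|>4d$. Let $P$ be the Gram matrix of the current set, and let $Z=\{z_b:b\in S''\}$. By Lemma 6(c), the columns of $P$ indexed by $Z$ vanish outside the rows $N\cup\{w_a:a\in A''\}$.

If no deletion is possible, then (R4) gives $(P^{-1})_{z,w_a}=0$ for all $z\in Z$ and all unprotected $a\in A''$. The $Z\times Z$ block of the identity $P^{-1}P=\mathrm{Id}$ then reads
$$\mathrm{Id}_Z=P^{-1}[Z,N^+]\;P[N^+,Z].$$
Hence $|S''|\le|N^+|\le4d$.

We can therefore continue deleting until $h'':=|S''|\le4d$. At that point we have a nondegenerate set of size $6h+2d-2(h-h'')$.

*Step 3: read off a small exchange.* Now also delete $x_b,y_b$ for all $b\in S'\setminus S''$. By (R2), the rank falls by at most $4(h-h'')$, so it is still at least $6h''+2d$.

Put $J''=A''\cup S''\cup R$. Every protected quad lies in $A''$, so all remaining vectors lie in $F\oplus D_{J''}$. By (4),
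$$\Delta(J'')\ge(3h''+d)-(3h''+c(R))=\gamma.$$
Also $|X\triangle J''|=|Y|$, because $|A''|=|S''|$ and $|A'|=|S'|$. So $X\triangle J''$ improves $X$. But
$$|J''|\le8d+\ell\le17\ell+8\le25\ell,$$
which contradicts the $25\ell$-optimality of $X$. ∎

## 7. Proof of Theorem 1

Let $X_0$ be the final set of the algorithm, and put $g=\operatorname{val}(X_0)$. For the analysis, we define sets $X_0,\dots,X_{k-1}$ such that $X_i$ is $(3\cdot25^{k-1-i})$-optimal, $|X_i|=|X_0|$ and $\operatorname{val}(X_i)=g$.

Given $X_i$, apply Lemmas 5 and 6 to it and choose a maximal loose set $S\subseteq O\setminus X_i$. Let $m_i=\operatorname{rank}\Lambda[X_i\setminus O,S]$. If $i<k-1$, obtain $X_{i+1}$ by applying Lemma 8 to a nonsingular $m_i\times m_i$ submatrix of this matrix. When $m_i=0$, this means $X_{i+1}=X_i$.

We have $|X_{i+1}\setminus O|=|X_i\setminus O|-m_i$ for $i<k-1$, and $m_{k-1}\le|X_{k-1}\setminus O|$. Hence $\sum_i m_i\le|X_0|$, and some $i$ has $m_i\le|X_0|/k$.

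Apply Lemma 7 to this $X_i$. Using (1) and then $\nu_0\ge t/2$, we get
$$2t+s\le2\nu_0+2g+\Bigl(1+\frac2k\Bigr)|X_0|\le4g+\frac4k(g-\nu_0)\le4g+\frac4k\Bigl(g-\frac t2\Bigr).$$
Rearranging gives
$$g\ge\frac t2+\frac{k}{k+1}\cdot\frac s4.\tag{8}$$

It remains to count edges, as in [3]. Let $H$ have $\kappa$ blocks, including bridges, and $f_j$ inner faces of length $j$. Each block can be built from one edge by attaching its faces one at a time. A face of length $j$ adds $j-2$ vertices and $j-1$ edges. Therefore
$$n-1=\kappa+\sum_j(j-2)f_j,\qquad\mathrm{opt}=\kappa+\sum_j(j-1)f_j.$$
It follows that $\mathrm{opt}\ge3s$ and
$$n-1-\frac34\,\mathrm{opt}=\frac\kappa4+\sum_j\frac{j-5}{4}f_j\ge-\frac t2-\frac s4.$$

By (8), the number of edges in the output is at least
$$n-1+g\ \ge\ \frac34\,\mathrm{opt}-\frac{s}{4(k+1)}\ \ge\ \Bigl(\frac34-\frac1{12(k+1)}\Bigr)\mathrm{opt}.$$
The running time was bounded in Section 2. ∎

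## 8. Proof of Proposition 2

We use a construction from [1], which also appears in [3]. Take a triangulated polygon on $q\ge3$ *old* vertices. For each outer edge, add a *new* vertex adjacent to its two ends. The resulting graph is outerplanar and has $2q$ vertices, so $\mathrm{opt}$ equals its number of edges, $4q-3$.

Consider a subgraph whose blocks are cycles or have at most four vertices. A block that contains a cycle is then either a cycle or a diamond ($K_4$ minus an edge).

The new vertices are pairwise nonadjacent, have degree 2, and have distinct neighbourhoods. So a cycle contains at least two old vertices, and a diamond contains at least three. In both cases, a block of cyclomatic number $\mu\ge1$ contains at least $\mu+1$ old vertices.

The incidence graph between these blocks and the old vertices is a forest. Hence the cyclomatic numbers of the blocks sum to at most $q-1$, and the subgraph has at most $(2q-1)+(q-1)=3q-2$ edges. Finally, $(3q-2)/(4q-3)\to3/4$ as $q\to\infty$. ∎

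Whether a polynomial-time algorithm using more general blocks can exceed 3/4 remains open.
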